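\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\hk}{\widehat{k}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\sign}{sign}

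\title{Thresholded Covariance Operators:\\
Concentration, Adaptation, and Optimal Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound all moments of the operator-norm error of thresholded covariance
estimators, for an arbitrary Gaussian field with trace-class covariance $\CC$.
Given $N$ samples, the order $p$ of the moment enters only through the additive
term $\|\CC\|(\sqrt{p/N}+p/N)$. It does not multiply the sparsity level, and the
threshold need not depend on it. We then select the threshold from the data and
prove an oracle inequality of the same form. Finally, we determine the minimax
$L^p$ risk over $L^q$-sparse covariance operators, up to universal constants, for
all values of the parameters. The data-driven estimator attains this risk
simultaneously for all sparsity classes and all $p\le N$.
\end{abstract}

\section{Introduction}\label{sec:intro}

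We study the moments and tails of the error made by thresholding the sample
covariance of a Gaussian random field $u$. Our starting point is the main theorem
of Al-Ghattas, Chen, Sanz-Alonso and Waniorek \cite[Theorem 2.2]{ACSW}. It concerns
continuous fields of maximal variance one whose covariance function satisfies
$\sup_x\int|k(x,y)|^q\,dy\le R$. With $M=\E\sup_xu(x)$, it bounds the $L^p$ norm of
the error of hard thresholding by
\begin{equation}\label{eq:old}
C_p\Big[R\rho_N^{1-q}+\rho_Ne^{-\frac cpN(\rho_N\wedge\rho_N^2)}\Big],
\qquad
\rho_N=c_0\Big(\frac1N\vee\frac{M}{\sqrt N}\vee\frac{M^2}{N}\Big).
\end{equation}
This bound degrades quickly with $p$. For a field of small lengthscale $\lambda$ in
dimension $d$, the second term is $\rho_N\lambda^{c'c_0^2d/p}$, whereas
$\|\CC\|\asymp\lambda^d$. To keep that term negligible one has to take
$c_0\gtrsim\sqrt p$, which ties the threshold to $p$ and multiplies the rate by
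$p^{(1-q)/2}$.

Our first result removes this loss. For the sample covariance, Koltchinskii and
Lounici \cite{KL} showed that the error at confidence $1-e^{-t}$ is at most a
multiple of its mean plus $\|\CC\|(\sqrt{t/N}+t/N)$. We prove the same for
thresholding, although the mean error may now be exponentially smaller. The usual
analysis of thresholding \cite{BL,RLZ,CL,Wai,AS} works on an event where all entries
of the sample covariance are accurate. It gives the rate $R\rho^{1-q}$ at threshold
$\rho$ with failure probability about $e^{-cN\rho^2}$. We obtain the same rate, at
the same threshold, with failure probability $e^{-N\rho^{2-2q}}$. Bellec, Lecu\'e
and Tsybakov \cite{BLT} discovered an analogous phenomenon for the Lasso. To our
knowledge the result is new for covariance matrices as well. It needs neither
continuity nor bounded variance, and $M$ does not appear in it.

Our second result is an estimator that uses no information about the field or the
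confidence level. It selects the threshold by Lepski's method \cite{Lep}, and
satisfies in every $L^p$ the best bound that our first result offers over all
thresholds. In particular, it is never worse than the sample covariance by more
than a constant factor. For this we have to control thresholds as low as
$N^{-1/2}$, where much of the noise survives. Deshpande and Montanari \cite{DM}
analyzed that regime for the spiked covariance model. We treat arbitrary
covariances, using a matrix inequality of Bandeira, Boedihardjo and van Handel
\cite{BBvH}.

Our third result shows that these bounds are optimal. Cai and Zhou \cite{CZ} found
the minimax mean squared error for sparse covariance matrices, under restrictions
linking dimension, sparsity and sample size, and \cite{ACSW2} lifted their lower
bound to operators. We determine the minimax $L^p$ risk for all $N$, $R$, $q$ and
$p$.

Section \ref{sec:main} states and discusses the three theorems. Sections
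\ref{sec:thresh}--\ref{sec:minimax} prove them in turn, and Section
\ref{sec:concl} lists what remains open.

\medskip
\noindent\textbf{Notation.}
We identify a square-integrable kernel $E$ with its integral operator, and write
$\|E\|$ and $\|E\|_{\HS}$ for its operator and Hilbert--Schmidt norms. We also use
$\|E\|_+$, the operator norm of the kernel $|E(x,y)|$. This norm is monotone in
$|E|$, and $\|E\|\le\|E\|_+\le\|E\|_{\HS}$. For symmetric $E$, Schur's test gives
$\|E\|_+\le\sup_x\int|E(x,y)|\,dy$. The $L^p$ risk of an estimator $\check\CC$ is
$\Risk_p(\check\CC)=(\E\|\check\CC-\CC\|^p)^{1/p}$. The letters $c,C$ denote positive
universal constants that may change between occurrences. The constants implicit in
$\lesssim$ and $\asymp$ are universal unless we say otherwise.

\section{Main Results}\label{sec:main}

Subsection \ref{ssec:fixed} treats a fixed threshold, Subsection \ref{ssec:adapt}
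a data-driven one, and Subsection \ref{ssec:minimax} the minimax risk.

\subsection{Moment Bounds for Thresholded Estimators}\label{ssec:fixed}

\begin{assumption}\label{ass}
The fields $u,u_1,\dots,u_N$ are i.i.d., centered, Gaussian and jointly measurable
on $D=[0,1]^d$. Their covariance function $k$ satisfies
$0<\int_Dk(x,x)\,dx<\infty$.
\end{assumption}

Let $\CC$ be the covariance operator, and put $\sigma(x)=k(x,x)^{1/2}$,
$\Lambda=\|\CC\|$, $T=\Tr\CC$ and $\rr=T/\Lambda\ge1$. Let $\widehat\CC$ be the
sample covariance operator, with kernel $\hk(x,y)=N^{-1}\sum_nu_n(x)u_n(y)$, and put
$\hs(x)=\hk(x,x)^{1/2}$. Write $\eta_\theta(z)=\sign(z)(|z|-\theta)_+$. For
$\rho\ge0$, the soft and hard thresholded estimators have kernels
\[
S_\rho(x,y)=\eta_{\rho\hs(x)\hs(y)}\big(\hk(x,y)\big),\qquad
H_\rho(x,y)=\hk(x,y)\,\one\big\{|\hk(x,y)|\ge\rho\hs(x)\hs(y)\big\}.
\]
Scaling the threshold by the local variability follows \cite{CL,AS}; up to a
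reparametrization of $\rho$, $H_\rho$ is the Wick-based estimator of \cite{AS}. Our
bounds involve a bias, a noise level and a deviation term:
\[
B(\rho)=\big\|\,|k(x,y)|\wedge\rho\sigma(x)\sigma(y)\,\big\|,\qquad
\nu=\Lambda\Big(\sqrt{\frac\rr N}+\frac\rr N\Big),\qquad
\delta_t=\Lambda\Big(\sqrt{\frac tN}+\frac tN\Big).
\]
The function $B$ is nondecreasing. Since $|k(x,y)|\le\sigma(x)\sigma(y)$,
\begin{equation}\label{eq:B}
B(\rho)\ge(\rho\wedge1)\Lambda,\qquad B(a\rho)\le aB(\rho)\quad(a\ge1).
\end{equation}
Sparsity enters only through $B$. For $q\in[0,1]$, with $0^0=0$, Schur's test shows
that
\begin{equation}\label{eq:Bq}
\sup_x\int_D\big(\sigma(x)\sigma(y)\big)^{1-q}|k(x,y)|^q\,dy\le R
\quad\Longrightarrow\quad B(\rho)\le R(\rho\wedge1)^{1-q},\quad\Lambda\le R.
\end{equation}
The hypothesis of \eqref{eq:Bq} is the weighted sparsity condition of \cite{AS}. It
is implied by the assumptions of \cite{ACSW}, where $R$ is denoted $R_q^q$.

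\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for all $N\ge1$, $\rho\ge0$ and $p\ge1$,
\begin{align}
\Risk_p(S_\rho)&\lesssim B(\rho)+\nu\,e^{-cN\rho^2}+\delta_p,\label{eq:soft}\\
\Risk_p(H_\rho)&\lesssim B(\rho)+\frac{T}{\sqrt N}\,e^{-cN\rho^2}+\delta_p.
\label{eq:hard}
\end{align}
For every $t\ge1$, with probability at least $1-e^{-t}$, the errors
$\|S_\rho-\CC\|$ and $\|H_\rho-\CC\|$ obey the same bounds with $\delta_t$ in place
of $\delta_p$.
\end{theorem}

At $\rho=0$, \eqref{eq:soft} is the bound of \cite{KL} for the sample covariance.
Once $N\rho^2$ exceeds a multiple of $\log(e\rr)$, the middle terms disappear. For
positively correlated fields the remaining bias term is then the exact order of the
mean error.

\begin{corollary}\label{cor:high}
There is a universal constant $c_*$ such that, if
$\rho\ge c_*\sqrt{\log(e\rr)/N}$, the following hold for all $p,t\ge1$.
\begin{enumerate}[label=(\roman*)]
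\item $\Risk_p(S_\rho)+\Risk_p(H_\rho)\lesssim B(\rho)+\delta_p$.
\item With probability at least $1-2e^{-t}$,
$\big|\,\|S_\rho-\CC\|-\Med\|S_\rho-\CC\|\,\big|\lesssim\delta_t$.
\item If $k\ge0$, then $\E\|S_\rho-\CC\|\asymp B(\rho)$.
\end{enumerate}
\end{corollary}

Under \eqref{eq:Bq}, part (i) shows that for such $\rho\le1$ all moments up to order
$N\rho^{2-2q}$ are $O(R\rho^{1-q})$. The condition on $\rho$ is no stronger than
that of \cite{AS}, which involves $M_*=\E\sup_xu(x)/\sigma(x)$: we show in
Subsection \ref{ssec:prelim} that $\log(e\rr)\lesssim1+M_*^2$.

Our method also applies to the estimator of \cite{ACSW} itself. It has kernel
$\hk\,\one\{|\hk|\ge\widehat\rho_N\}$, where $\widehat\rho_N$ is obtained from
$\rho_N$ in \eqref{eq:old} by replacing $M$ with $N^{-1}\sum_n\sup_xu_n(x)$. We
denote it by $\widehat\CC_{\widehat\rho_N}$.

\begin{corollary}\label{cor:old}
Suppose in addition that $u$ is continuous, $\sigma\le1$ and
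$\sup_x\int|k(x,y)|^q\,dy\le R$. Let $c_0\ge2$ and $1\le M\le\sqrt N/c_0$. For
$1\le p\le N$,
\[
\Risk_p(\widehat\CC_{\widehat\rho_N})\lesssim
R\rho_N^{1-q}+\Lambda\sqrt{\frac pN}+\frac{e^{-cN\rho_N^2}}{\sqrt N}+e^{-N/(16p)}.
\]
With probability at least $1-e^{-p}-3e^{-N/8}$, the error obeys this bound without
its last term.
\end{corollary}

In this range of $M$, the corollary implies \eqref{eq:old}. Its constant is
universal, and the exponent $N\rho_N^2$ is no longer divided by $p$. Some lower
bound on $M$ is needed here and in \eqref{eq:old}: a spatially constant field has
$M=0$ and error of order $N^{-1/2}$.

\begin{remark}\label{rem:subg}
The Gaussian assumption cannot be relaxed to a sub-Gaussian one. Appendix
\ref{app} exhibits sub-Gaussian fields for which \eqref{eq:soft} fails by a factor
of order $\sqrt{N/\log N}$.
\end{remark}

\subsection{Data-Driven Choice of the Threshold}\label{ssec:adapt}

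Fix a sufficiently large universal constant $K$. For $j=0,1,2,\dots$, set
\[
\rho_j=\sqrt{\frac{Kj}{N}},\qquad v_j=K2^{-j}\widehat\nu,\qquad
\widehat\nu=\sqrt{\frac{\|\widehat\CC\|\Tr\widehat\CC}{N}}.
\]
We raise the threshold until the estimator moves by more than the current noise
level:
\[
\widehat\jmath=\min\big\{j:\|S_{\rho_{j+1}}-S_{\rho_j}\|>3v_j\big\},\qquad
\widetilde\CC=S_{\rho_{\widehat\jmath}}.
\]
If there is no such $j$, we set $\widehat\jmath=\infty$ and $\widetilde\CC=0$. Since
$S_\rho=0$ for $\rho\ge1$, at most $N$ comparisons are needed.

\begin{theorem}\label{thm:adapt}
Under Assumption \ref{ass}, for all $N\ge1$ and $p\ge1$,
\begin{equation}\label{eq:oracle}
\Risk_p(\widetilde\CC)\lesssim
\inf_{\rho\ge0}\Big\{B(\rho)+\nu\,e^{-N\rho^2}\Big\}+\delta_p.
\end{equation}
For every $t\ge1$, with probability at least $1-e^{-t}$, the error
$\|\widetilde\CC-\CC\|$ obeys the same bound with $\delta_t$ in place of $\delta_p$.
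\end{theorem}

\begin{remark}
Consider the small lengthscale regime $k(x,y)=k_1(|x-y|/\lambda)$ of
\cite[Section 4]{ACSW}, in which $T=1$ and $R\asymp\Lambda\asymp\lambda^d$. Choosing
$N\rho^2=\log(\lambda^{-d})$ in \eqref{eq:oracle} gives
\[
\frac{\Risk_p(\widetilde\CC)}{\|\CC\|}\lesssim
\Big(\frac{\log(\lambda^{-d})}{N}\Big)^{\frac{1-q}2}+\sqrt{\frac pN}+\frac pN
\qquad\text{for all }p\ge1.
\]
In this remark the constants depend on $k_1$, $d$ and $q$.
\end{remark}

\begin{remark}
No estimator satisfies \eqref{eq:oracle} without the term $\Lambda p/N$. Let
$u\equiv\sqrt\theta g$ with $g$ standard normal, so that $\Lambda=\theta$. If an
estimator satisfies \eqref{eq:oracle} for $p=1$ and $N$ is large, then its norm
exceeds $\theta/2$ with probability at least $1/2$. Take $\theta=p/N\ge4$. The
Kullback--Leibler divergence of this model from the one with $\theta=1$ is at most
$p/2$. Under $\theta=1$ the same event therefore has probability at least
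$e^{-p}/4$, and the $L^p$ risk is $\gtrsim p/N$.
\end{remark}

\subsection{Minimax Risk for Moments of Every Order}\label{ssec:minimax}

For $q\in[0,1]$ and $R\in(0,1]$, let $\KK_q(R)$ be the class of covariance operators
of continuous centered Gaussian fields with $\sigma\le1$ and
$\sup_x\int|k(x,y)|^q\,dy\le R$. Define
\[
L=\log\Big(e+\frac1{RN^q}\Big),\qquad
\psi=\Big(\frac LN\Big)^{\frac{1-q}2}\wedge\frac1{\sqrt{RN}}.
\]

\begin{theorem}\label{thm:minimax}
For all $N\ge1$, $p\ge1$, $q\in[0,1]$ and $R\in(0,1]$,
\[
\inf_{\check\CC}\sup_{\CC\in\KK_q(R)}\Risk_p(\check\CC)\asymp
R\min\Big\{1,\ \psi+\sqrt{\frac pN}\Big\}.
\]
The estimator $\widetilde\CC$, which depends on none of $p,q,R$, attains this rate
for every $p\le N$. For $p>N$ the zero estimator attains it.
\end{theorem}

Thus all moments up to order $N\psi^2$ have the same minimax rate. When
$RN^q\le R^\gamma$ for a fixed $\gamma>0$, $L$ is comparable to $\log(e/R)$ and
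$R\psi$ is the operator analogue of the rate in \cite{CZ}. In general $L$
corresponds to the logarithm of dimension over squared sparsity that appears in
\cite{DM}. The theorem also holds for the larger class defined by $T\le1$ and the
hypothesis of \eqref{eq:Bq}, because the upper bound uses nothing else.

\section{Moment Bounds for Thresholded Estimators}\label{sec:thresh}

After some preliminaries, we show that $S_\rho$ concentrates (Subsection
\ref{ssec:conc}) and bound its mean error (Subsection \ref{ssec:mean}). Subsection
\ref{ssec:proofs} combines the two.

\subsection{Preliminaries}\label{ssec:prelim}

\emph{Normalization.} Let $\mu(dx)=\sigma(x)^2dx/T$, a probability measure on
$\{\sigma>0\}$. Off this set all our kernels vanish almost everywhere. The isometry
$f\mapsto\sqrt Tf/\sigma$ onto $L^2(\mu)$ turns the operator with kernel $E$ into the
one with kernel $TE(x,y)/(\sigma(x)\sigma(y))$. The kernels $k$, $S_\rho$, $H_\rho$
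and $|k|\wedge\rho\sigma\sigma$, divided by $\sigma(x)\sigma(y)$, are the
corresponding kernels for the field $u/\sigma$. By homogeneity we may therefore
assume, until the proof of Corollary \ref{cor:old}, that the field lives on a
probability space $(D,\mu)$ and that
\[
\sigma\equiv1,\qquad T=1,\qquad\Lambda=1/\rr,\qquad B(\rho)=\big\||k|\wedge\rho\big\|,
\qquad\nu=\sqrt{\Lambda/N}+1/N.
\]
For $\rho>1$ both estimators vanish, and their error is $\Lambda\le B(\rho)$. We
therefore also assume $\rho\le1$.

Here $\int k(x,y)f(y)\,\mu(dy)=\E[u(x)\langle u,f\rangle]\le\sqrt\Lambda\|f\|$, so
$\mu\{y:k(x,y)\ge1/2\}\le4/\rr$ for every $x$. Hence there are at least $\rr/4$
points with pairwise correlations below $1/2$. Sudakov's inequality then gives the
bound $\log(e\rr)\lesssim1+M_*^2$ mentioned above.

\emph{Pointwise bounds.} Put $U(x)=N^{-1/2}(u_1(x),\dots,u_N(x))$, so that
$\hk(x,y)=\langle U(x),U(y)\rangle$ and $\hs=|U|$. Put $Z=\hk-k$. For fixed $x,y$,
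Bernstein's inequality gives $\E Z^4\lesssim N^{-2}$ and
$\PP(|Z|>s)\le2e^{-cNs^2}$ for $s\le1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:point}
\E(|Z(x,y)|-\rho)_+^2\lesssim N^{-1}e^{-cN\rho^2}.
\end{equation}

\emph{Gaussian inequalities.} We use the following known results; see \cite{LT} for
the first two.
\begin{enumerate}[label=(G\arabic*)]
\item (Isoperimetry.) $U$ is a Gaussian element of $\HH=L^2(\mu;\R^N)$ whose
covariance has norm $\Lambda/N$. A $1$-Lipschitz function of $U$ is sub-Gaussian
about its mean, with variance proxy $\Lambda/N$. If $\PP(U\in A)\ge1/4$ and $t\ge1$,
then with probability at least $1-e^{-t}$ some point of $A$ lies within distance
$3\sqrt{\Lambda t/N}$ of $U$.

\item (Chevet--Gordon.) Let $X^{(1)},\dots,X^{(N)}$ be independent copies of a
bounded centered Gaussian process $X$ with maximal variance $w^2$. Then
$\sup_z(N^{-1}\sum_n(X_z^{(n)})^2)^{1/2}$ has mean at most $w+N^{-1/2}\E\sup_zX_z$,
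and is sub-Gaussian with variance proxy $w^2/N$.

\item (Maurey--Pisier \cite{Pis}.) Let $\xi,\xi'$ be independent standard Gaussian
vectors, and let $F$ be a locally Lipschitz map of polynomial growth into a
finite-dimensional normed space. For $\ell\ge1$,
$\E\|F(\xi)-\E F(\xi)\|^\ell\le(\pi/2)^\ell\,\E\|DF(\xi)\xi'\|^\ell$.

\item (\cite[Corollary 2.2 and Lemma 2.5]{BBvH}.) Let $G$ be a centered $m\times m$
matrix with jointly Gaussian entries, $m\ge2$. Let
$\varsigma^2=\|\E GG^\top\|\vee\|\E G^\top G\|$, and let $v^2$ be the norm of the
covariance matrix of its $m^2$ entries. Then
$\E\|G\|\lesssim\varsigma+v\log^{3/2}m$. By equivalence of Gaussian moments,
$\E\|G\|^2\lesssim\varsigma^2+v^2\log^3m$.
\end{enumerate}

\subsection{Concentration}\label{ssec:conc}

The local Lipschitz constant of the map $U\mapsto\hk$ is of order
$\|\widehat\CC\|^{1/2}\asymp\sqrt\Lambda+N^{-1/2}$. This is far too large when
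$N\ll\rr$. The main observation of the paper is that thresholding reduces the
constant to
\[
Q(V)=\sup_{v\in\R^N,\ |v|=1}
\Big\|\big(|\langle v,V(\cdot)\rangle|-\tfrac\rho2|V(\cdot)|\big)_+\Big\|_{L^2(\mu)},
\qquad V\in\HH,
\]
in which the term $N^{-1/2}$ is exponentially damped. Write $S_\rho[V]$ for the
kernel $\eta_{\rho|V(x)||V(y)|}(\langle V(x),V(y)\rangle)$, so that
$S_\rho=S_\rho[U]$.

\begin{lemma}\label{lem:lip}
For all $V,W\in\HH$,
\[
\|S_\rho[V+W]-S_\rho[V]\|_{\HS}\le8\,Q(V)\|W\|_\HH+12\|W\|_\HH^2.
\]
\end{lemma}

\begin{proof}
Let $V_s=V+sW$ for $s\in[0,1]$, and let
\[
A_x^s=\big\{y:|\langle V_s(x),V_s(y)\rangle|>\rho|V_s(x)||V_s(y)|\big\}.
\]
This relation is symmetric in $x$ and $y$. For fixed $x,y$, the function
$s\mapsto S_\rho[V_s](x,y)$ is Lipschitz. Almost everywhere, its derivative is
bounded in absolute value by $\Gamma_s(x,y)+\Gamma_s(y,x)$, where
\[
\Gamma_s(x,y)=\one\{y\in A_x^s\}
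\big(|\langle W(x),V_s(y)\rangle|+\rho|W(x)||V_s(y)|\big).
\]
Fix $x$ with $A_x^s$ nonempty, and put $v=V_s(x)/|V_s(x)|$. On $A_x^s$ we have
$\frac\rho2|V_s|\le|\langle v,V_s\rangle|-\frac\rho2|V_s|$. Hence
\[
\big\|\tfrac\rho2|V_s|\one_{A_x^s}\big\|_{L^2(\mu)}\le Q(V_s).
\]
For any other unit vector $v'$, write
$|\langle v',V_s\rangle|\le(|\langle v',V_s\rangle|-\frac\rho2|V_s|)_++\frac\rho2|V_s|$.
This gives $\|\langle v',V_s\rangle\one_{A_x^s}\|_{L^2(\mu)}\le2Q(V_s)$. Therefore
$\|\Gamma_s(x,\cdot)\|_{L^2(\mu)}\le4Q(V_s)|W(x)|$, and
$\|\Gamma_s\|_{\HS}\le4Q(V_s)\|W\|_\HH$. Since $\rho\le1$, the function $Q$ is
$\frac32$-Lipschitz. Integrating over $s$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:Q}
$\E Q(U)\lesssim\sqrt\Lambda+N^{-1/2}e^{-cN\rho^2}$.
\end{lemma}

\begin{proof}
For every unit vector $v$,
\[
\big(|\langle v,U\rangle|-\tfrac\rho2|U|\big)_+\le
\big(|\langle v,U\rangle|-\tfrac\rho4\big)_++\one\{|U|<\tfrac12\}.
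\]
The expected $L^2(\mu)$ norm of the indicator is at most $e^{-cN}$, which is within
the claimed bound. Let $\mathcal N$ be a $\frac12$-net of the unit sphere with at
most $5^N$ points. The unit ball lies in the convex hull of $2\mathcal N$. By
convexity in $v$, the $L^2(\mu)$ norm of the first term is at most
$\max_{w\in\mathcal N}X_w$, where
$X_w=\|(2|\langle w,U\rangle|-\frac\rho4)_+\|_{L^2(\mu)}$.

Each $\langle w,U(x)\rangle$ is normal with variance $1/N$, so
$\E X_w^2\lesssim N^{-1}e^{-cN\rho^2}$. By (G1), $X_w$ is sub-Gaussian with variance
proxy $4\Lambda/N$. Taking the maximum over $5^N$ points thus adds at most
$C\sqrt\Lambda$ to the mean.
\end{proof}

\begin{proposition}\label{prop:conc}
Let $\Psi$ be a real function of kernels that is $1$-Lipschitz for
$\|\cdot\|_{\HS}$. For $t\ge1$ and either choice of sign, with probability at least
$1-e^{-t}$,
\[
\pm\big(\Psi(S_\rho)-\Med\Psi(S_\rho)\big)\le
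C\Big(\delta_t+\frac{\sqrt{\Lambda t}}{N}e^{-cN\rho^2}\Big)
\le C'\Big(\delta_t+\frac{e^{-cN\rho^2}}N\Big).
\]
\end{proposition}

\begin{proof}
Let $A$ be the set of $V\in\HH$ with $\pm(\Psi(S_\rho[V])-\Med\Psi(S_\rho))\le0$ and
$Q(V)\le4\E Q(U)$. By Markov's inequality, $\PP(U\in A)\ge1/4$. By (G1), with
probability at least $1-e^{-t}$ we can write $U=V+W$ with $V\in A$ and
$\|W\|_\HH\le3\sqrt{\Lambda t/N}$. Lemmas \ref{lem:lip} and \ref{lem:Q} give the
first inequality. The second follows from $\sqrt{\Lambda t}\le\Lambda t+1$.
\end{proof}

\subsection{The Mean Error}\label{ssec:mean}

We first separate the bias from the thresholded noise $\eta_\rho(Z)$. Bounding one
part by Schur's test and the other in Hilbert--Schmidt norm is a device from
\cite{CZ}.

\begin{lemma}\label{lem:split}
$\E\|S_\rho-k-\eta_\rho(Z)\|_+\lesssim B(\rho)+N^{-1}e^{-cN\rho^2}$. Consequently,
\begin{equation}\label{eq:plus}
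\E\|S_\rho-k\|_+\lesssim B(\rho)+N^{-1/2}e^{-cN\rho^2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi(z)=z-\eta_\rho(z)$ is odd, $1$-Lipschitz and bounded by $\rho$.
Hence
\[
|\eta_\rho(\hk)-k-\eta_\rho(Z)|=|\chi(Z)-\chi(k+Z)|\le2(|k|\wedge\rho).
\]
Next, $|S_\rho-\eta_\rho(\hk)|\le\rho\Delta$, where
\[
\Delta(x,y)=|\hs(x)\hs(y)-1|\le|Z(x,x)|\vee|Z(y,y)|.
\]
Let $\Omega_{xy}$ be the event that $|Z(x,y)|\le\rho/4$ and $\Delta(x,y)\le1/2$. On
this event, $S_\rho$ and $\eta_\rho(\hk)$ both vanish at $(x,y)$ if
$|k(x,y)|\le\rho/4$. Otherwise they differ by at most $\rho/2\le2(|k|\wedge\rho)$.
Thus
\[
|S_\rho-k-\eta_\rho(Z)|\le4(|k|\wedge\rho)+\rho\Delta\one_{\Omega_{xy}^c}.
\]
Since $\PP(\Omega_{xy}^c)\lesssim e^{-cN\rho^2}$, the last term has second moment
$\lesssim\rho^2N^{-1}e^{-cN\rho^2}\lesssim N^{-2}e^{-c'N\rho^2}$. Bounding it in
Hilbert--Schmidt norm gives the first claim. Together with \eqref{eq:point}, this
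gives \eqref{eq:plus}.
\end{proof}

At low thresholds, \eqref{eq:plus} misses the cancellations in the surviving noise.
To capture them we sample the kernel at random points. Then (G3) reduces the problem
to a masked Gaussian matrix, of the type considered in \cite{LV}.

\begin{proposition}\label{prop:noise}
$\E\|\eta_\rho(Z)\|\lesssim B(\rho)+\nu\,e^{-cN\rho^2}$.
\end{proposition}

\begin{proof}
Write $F=\eta_\rho(Z)$, $\tau=\sqrt N\rho$ and $\Lambda_N=\Lambda+1/N$, so that
$\nu\asymp\sqrt{\Lambda_N/N}$.

\emph{Step 1: the mean.} At a fixed pair $(x,y)$, the variable $Z$ has the law of
\[
\tfrac12(Y_1-Y_2)+k(x,y)\big(\tfrac12(Y_1+Y_2)-1\big),
\]
where $Y_1,Y_2$ are independent $\chi^2_N/N$ variables. The first term is symmetric,
and the second has mean absolute value at most $|k|$. As $\E F=-\E\chi(Z)$, we get
$|\E F|\le|k|\wedge\rho$. Hence $\|\E F\|\le B(\rho)$.

\emph{Step 2: sampling.} Let $n=\lceil\Lambda_N^{-2}\rceil$ and $m=2n$. Then
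$m\asymp\Lambda_N^{-2}$ and $m\le2N^2$. Draw $x_1,\dots,x_m$ independently from
$\mu$, independently of the data, and let $\E_x$ denote expectation over these
points. For a kernel $E$, write $E_m=(E(x_i,x_j))_{i,j\le m}$. For unit vectors
$f,g\in L^2(\mu)$,
\[
\langle f,Eg\rangle=\E_x\frac1{n^2}\sum_{i\le n<j}f(x_i)E(x_i,x_j)g(x_j)
\le\frac1n\big(\E_x\|E_m\|^2\big)^{1/2},
\]
by Cauchy--Schwarz and the independence of the two halves of the sample. Thus
\begin{equation}\label{eq:sample}
\|E\|^2\le4\,\E_x\|E_m/m\|^2.
\end{equation}

Put $\Sigma=k_m$ and $a=\|\Sigma\|/m+1/N$. View $u(x)$ as a unit vector in
$L^2(\PP)$. Then $\|\Sigma\|/m$ is the norm of $m^{-1}\sum_iu(x_i)\otimes u(x_i)$.
This is an average of i.i.d.\ operators of Hilbert--Schmidt norm one, whose mean has
operator norm $\Lambda$. Therefore
\begin{equation}\label{eq:a}
\E_xa^2\lesssim\Lambda_N^2+1/m\lesssim\Lambda_N^2.
\end{equation}

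In Steps 3 and 4 the points are fixed. Write $U_i=U(x_i)$, $Z_{ij}=Z(x_i,x_j)$,
$\widehat\Sigma=\hk_m$, $\widehat a=\|\widehat\Sigma\|/m$ and $b=\max_i|U_i|$. By
(G2) and $\log m\lesssim N$,
\begin{equation}\label{eq:ab}
\E\,\widehat a^{\,8}\lesssim a^8,\qquad\E\,b^{16}\lesssim1.
\end{equation}
The matrix with rows $U_i$ has the law of $N^{-1/2}\Sigma^{1/2}\xi$, where $\xi$ is
an $m\times N$ standard Gaussian matrix.

\emph{Step 3: few entries survive in each row.} Let $P_{ij}=\one\{|Z_{ij}|>\rho\}$
and $\alpha=\max_im^{-1}\sum_jP_{ij}$. We claim that
\begin{equation}\label{eq:alpha}
(\E\alpha^2)^{1/2}\lesssim e^{-c\tau^2}+am^{1/4}.
\end{equation}
This is trivial for $\tau\le1$, so let $\tau>1$. Put
$\zeta_i=(m^{-1}\sum_j(|Z_{ij}|-\rho/2)_+^2)^{1/2}$. Then
$\sqrt\alpha\le2\rho^{-1}\max_i\zeta_i$, and
$\E\zeta_i\lesssim N^{-1/2}e^{-c\tau^2}$ by \eqref{eq:point}.

A perturbation of $\xi$ of unit Frobenius norm moves the $U_j$ by vectors $W_j$ with
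$|W_j|^2\le1/N$ and $m^{-1}\sum_j|W_j|^2\le a/N$. To first order it changes $Z_{ij}$
by $\langle W_i,U_j\rangle+\langle U_i,W_j\rangle$. Hence
$|\nabla\zeta_i|\le(\sqrt{\widehat a}+b\sqrt a)/\sqrt N$. By (G3) and \eqref{eq:ab},
$\E|\zeta_i-\E\zeta_i|^8\lesssim(a/N)^4$. Summing over $i$ gives
\[
\big(\E\max_i\zeta_i^4\big)^{1/4}\lesssim N^{-1/2}\big(e^{-c\tau^2}+m^{1/8}\sqrt a\big),
\]
which proves \eqref{eq:alpha}.

\emph{Step 4: linearization.} Let $U'$ be an independent copy of $U$, and let $\E'$
denote expectation over $U'$. The derivative of $F_m/m$ in the direction $U'$ is
$G+G^\top$, where $G_{ij}=m^{-1}P_{ij}\langle U_i',U_j\rangle$. By (G3),
\[
\E\|(F_m-\E F_m)/m\|^2\lesssim\E\|G\|^2.
\]
Given $U$, the matrix $G$ is Gaussian. With $\circ$ the entrywise product,
\[
\E'GG^\top=\frac{\Sigma\circ\big(P\operatorname{diag}(|U_j|^2)P^\top\big)}{m^2N},
\qquad
\E'G^\top G=\frac{\widehat\Sigma\circ(P^\top P)}{m^2N}.
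\]
Schur's inequality $\|X\circ Y\|\le\|X\|\max_iY_{ii}$ for positive semidefinite
matrices gives $\varsigma^2\le(ab^2+\widehat a)\alpha/N$. The covariance matrix of
the entries of $G$ is a compression of $\Sigma\otimes\widehat\Sigma/(m^2N)$, so
$v^2\le a\widehat a/N$. Now (G4), \eqref{eq:ab}, \eqref{eq:alpha} and
$\log^3m\lesssim m^{1/4}$ yield
\[
\E\|G\|^2\lesssim N^{-1}\big(ae^{-c\tau^2}+a^2m^{1/4}\big).
\]

\emph{Step 5: conclusion.} Average over the points, using \eqref{eq:sample} and
\eqref{eq:a}. With $y=e^{-c\tau^2}$ for a small enough $c$, we obtain
\[
\E\|F-\E F\|\lesssim N^{-1/2}\big(\Lambda_N^{1/2}y+\Lambda_N^{3/4}\big).
\]
By \eqref{eq:point} we also have $\E\|F-\E F\|_{\HS}\lesssim N^{-1/2}y$. Since
$\min\{\Lambda_N^{3/4},y\}\le\Lambda_N^{1/2}y^{1/3}$, the smaller of these two bounds
is $\lesssim\nu y^{1/3}$. Together with Step 1, this completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Its Corollaries}\label{ssec:proofs}

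\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:conc} to $\Psi(E)=\|E-k\|$ and to $\Psi(E)=\|E-k\|_+$.
The median of a nonnegative variable is at most twice its mean, and the means are
bounded in Lemma \ref{lem:split} and Proposition \ref{prop:noise}. So each of the
following holds with probability at least $1-e^{-t}$:
\begin{align}
\|S_\rho-k\|&\lesssim B(\rho)+\nu e^{-cN\rho^2}+\delta_t,\label{eq:tail}\\
\|S_\rho-k\|_+&\lesssim B(\rho)+TN^{-1/2}e^{-cN\rho^2}+\delta_t.\label{eq:tailplus}
\end{align}
At every point, either $H_\rho=S_\rho=0$ or $H_\rho=2S_{\rho/2}-S_\rho$. Hence
\[
|H_\rho-k|\le2|S_{\rho/2}-k|+|S_\rho-k|,
\]
and \eqref{eq:tailplus} gives the tail bound for $H_\rho$. Adding a constant to $t$
absorbs the union bound. Integrating the tails gives \eqref{eq:soft} and
\eqref{eq:hard}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:high}]
For $\rho>1$ all claims are immediate. For $\rho\le1$ and $c_*$ large we have
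$e^{-cN\rho^2}\le1/\rr$. Then (i) follows from Theorem \ref{thm:main}, and (ii) from
Proposition \ref{prop:conc}. The upper bound in (iii) holds because
$\delta_1\le2\Lambda\rho\le2B(\rho)$.

For the lower bound it suffices to show that $k-\E S_\rho\gtrsim k\wedge\rho$
pointwise, since then $\E\|S_\rho-k\|\ge\|k-\E S_\rho\|\gtrsim B(\rho)$. Fix $x,y$.
If $k=1$, then $k-\E S_\rho=\rho$. If $k<1$, the density of $(U(x),U(y))$ is
$\exp(Nk\hk/(1-k^2))$ times a function that is even in $U(y)$. Therefore
\[
k-\E S_\rho=\E\Big[\big(|\hk|\wedge\rho\hs(x)\hs(y)\big)
\tanh\Big(\frac{Nk|\hk|}{1-k^2}\Big)\Big].
\]
Let $z=k\vee N^{-1/2}$. We have $\E\hk^2\ge z^2$ and $\E\hk^4\lesssim z^4$. By the
Paley--Zygmund inequality, $|\hk|\ge z/2$ with probability at least a universal
$c_1>0$. For a small universal $c_2$ we also have
$\PP(\hs(x)\hs(y)<c_2)\le c_1/2$. Hence
$k-\E S_\rho\gtrsim(z\wedge\rho)(1\wedge Nkz)$. As $\rho\ge N^{-1/2}$, the right side
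equals $k\wedge\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:old}]
We return to the original field, for which $T\le1$ and
$\rho_N=c_0M/\sqrt N\le1$. By Gaussian concentration and (G2), there is an event
$\Omega$ of probability at least $1-3e^{-N/8}$ on which
\[
\Big|\frac1N\sum_n\sup_xu_n(x)-M\Big|\le\frac M2,\qquad\sup_x\hs(x)\le2.
\]
Put $\rho=\rho_N/16$ and $\theta=\rho\hs(x)\hs(y)$. On $\Omega$ we have
$\rho_N/2\le\widehat\rho_N\le2\rho_N$, and hence $2\theta\le\widehat\rho_N$.

If $|\hk|\ge\widehat\rho_N$, then $|\hk-k|\le|S_\rho-k|+\theta$ and
$\theta\le|S_\rho|\le|S_\rho-k|+|k|$. If $|\hk|<\widehat\rho_N$, then
$|k|\le|S_\rho-k|+\widehat\rho_N$. In both cases,
\[
\big|\hk\one\{|\hk|\ge\widehat\rho_N\}-k\big|\le2|S_\rho-k|+|k|\wedge\widehat\rho_N.
\]
Schur's test, \eqref{eq:Bq} and \eqref{eq:tailplus} now give the tail bound, and
also the moment bound on $\Omega$. On $\Omega^c$ the error is at most
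$\Tr\widehat\CC+1$, whose $L^{2p}$ norm is $O(1)$ for $p\le N$. By Cauchy--Schwarz,
$\Omega^c$ contributes $O(e^{-N/(16p)})$ to the risk.
\end{proof}

\section{Data-Driven Choice of the Threshold}\label{sec:adapt}

We first check that the noise level is estimated well enough at every confidence
level.

\begin{lemma}\label{lem:nu}
For $t\ge1$, with probability at least $1-4e^{-t}$, we have
$\nu\lesssim\widehat\nu+\delta_t$ and $\widehat\nu\lesssim\nu+\delta_t$.
\end{lemma}

\begin{proof}
Put
\[
a=\sqrt{T/N},\quad\ell=\sqrt\Lambda+a,\quad
\widehat a=\sqrt{\Tr\widehat\CC/N},\quad\widehat\ell=\|\widehat\CC\|^{1/2},\quad
\eps=\sqrt{2\Lambda t/N}.
\]
Then $\nu=\ell a$, $\widehat\nu=\widehat\ell\,\widehat a$ and
$\eps\sqrt\Lambda+\eps^2\lesssim\delta_t$. Also $\widehat a\le\widehat\ell$, because
$\widehat\CC$ has rank at most $N$.

Both $(\Tr\widehat\CC)^{1/2}$ and $\widehat\ell$ are $1$-Lipschitz functions of $U$.
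The first has second moment $T$ and variance at most $\Lambda/N$. The second has mean
at most $\ell$ by (G2). Testing on the top eigenfunction of $\CC$ shows that its
mean is at least $\sqrt\Lambda-\sqrt{\Lambda/N}$. So by (G1), with probability at
least $1-4e^{-t}$,
\[
|\widehat a-a|\le2\eps,\qquad\widehat\ell\le\ell+\eps,\qquad
\ell\le2\widehat\ell+4\eps.
\]
On this event,
\begin{align*}
\widehat\nu&\le(\ell+\eps)(a+2\eps)\lesssim\nu+\eps\sqrt\Lambda+\eps^2+a^2,\\
\nu&\le(2\widehat\ell+4\eps)\widehat a+2\eps(\sqrt\Lambda+\widehat a+2\eps)
\lesssim\widehat\nu+\eps\sqrt\Lambda+\eps^2+\widehat a^{\,2}.
\end{align*}
It remains to note that $a^2\le\nu$ and $\widehat a^{\,2}\le\widehat\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Fix $t\ge1$. For each $j$ with $\rho_j<1$, apply \eqref{eq:tail} with $t+j$ in place
of $t$. The extra deviation is absorbed by the bias, since by \eqref{eq:B}
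\[
\delta_{t+j}\le\delta_t+2\Lambda\rho_j\le\delta_t+2B(\rho_j).
\]
For $\rho_j\ge1$ the error equals $\Lambda\le B(\rho_j)$. Choose $K\ge1$ so large that
$e^{-cK}\le1/2$, and so that $K$ exceeds the product of the constants in
\eqref{eq:tail} and Lemma \ref{lem:nu}. Then, with probability at least $1-6e^{-t}$,
the conclusions of Lemma \ref{lem:nu} hold and
\[
\|S_{\rho_j}-\CC\|\le b_j+v_j\quad\text{for all }j\ge0,\qquad
b_j=C\big(B(\rho_j)+\delta_t\big).
\]
The sequence $b_j$ is nondecreasing. We work on this event and fix any $j$.

If $j\le\widehat\jmath$, the stopping rule gives
$\|\widetilde\CC-S_{\rho_j}\|\le\sum_{i\ge j}3v_i=6v_j$. Hence
$\|\widetilde\CC-\CC\|\le b_j+7v_j$. If $j>\widehat\jmath$, then
\[
3v_{\widehat\jmath}<\|S_{\rho_{\widehat\jmath+1}}-S_{\rho_{\widehat\jmath}}\|
\le2b_j+\tfrac32v_{\widehat\jmath}.
\]
Hence $v_{\widehat\jmath}\le\frac43b_j$ and $\|\widetilde\CC-\CC\|\le3b_j$. In both
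cases,
\[
\|\widetilde\CC-\CC\|\lesssim B(\rho_j)+2^{-j}\nu+\delta_t.
\]

Given $\rho\ge0$, take $j=\lfloor2N\rho^2\rfloor$. Then $2^{-j}\le2e^{-N\rho^2}$, and
$B(\rho_j)\le\sqrt{2K}B(\rho)$ by \eqref{eq:B}. Replacing $t$ by $t+2$ gives the tail
bound, and integrating it gives \eqref{eq:oracle}.
\end{proof}

\section{Minimax Risk for Moments of Every Order}\label{sec:minimax}

We need two lower bounds. The first accounts for the dependence on $p$.

\begin{lemma}\label{lem:two}
Every estimator satisfies $\sup_{\KK_q(R)}\Risk_p\gtrsim R(1\wedge\sqrt{p/N})$.
\end{lemma}

\begin{proof}
Take a continuous $\phi:D\to[0,1]$ whose support has measure at most $R$, with
$\|\phi\|_{L^2}^2\ge R/2$. Let $h=\frac12(1\wedge\sqrt{p/N})$. The operators
$\phi\otimes\phi$ and $(1-h)\phi\otimes\phi$ lie in $\KK_q(R)$, at distance at least
$hR/2$. The Kullback--Leibler divergence of the second sample law from the first is
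at most $Nh^2/2\le p/8$. By the Bretagnolle--Huber inequality
\cite[Lemma 2.6]{Tsy}, under one of the two laws the error is at least $hR/4$ with
probability at least $\frac14e^{-p/8}$. The $p$-th root of this probability is
bounded below by a universal constant.
\end{proof}

The second bound uses the prior of Cai and Zhou \cite{CZ}. We embed it in a
regression model with unit marginal variances, as in lower bounds for sparse
regression \cite{Ver}. This makes the $\chi^2$ divergence explicit and avoids
restrictions on the parameters.

\begin{lemma}\label{lem:assouad}
Suppose that an integer $s$ and a number $h\in(0,1/2]$ satisfy
\begin{equation}\label{eq:cond}
1\le s\le R^{-1/2},\qquad sh^q\le1,\qquad
2Nh^2\le\log\Big(1+\frac2{Rs^2}\Big).
\end{equation}
Then every estimator satisfies $\sup_{\KK_q(R)}\Risk_1\gtrsim Rsh$.
\end{lemma}

\begin{proof}
Let $m=\lceil8/R\rceil$. Draw $\gamma$ uniformly from $\{0,1\}^m$. Independently,
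draw $(I_1,\dots,I_m)$ uniformly among the families of $s$-element subsets of
$\{1,\dots,m\}$ in which no index belongs to more than $2s$ sets. With independent
standard normal variables $X_j,g_i$, define
\[
Y_i=\gamma_ih\sum_{j\in I_i}X_j+\sqrt{1-\gamma_ish^2}\;g_i,\qquad1\le i\le m.
\]
This is well defined because $sh^2\le h\le1/2$.

The covariance matrix $\Sigma$ of $(X,Y)$ has unit diagonal. The $q$-th powers of
its entries sum to at most $1+2sh^q$ along the row of $X_j$. Along the row of $Y_i$
they sum to at most
\[
1+sh^q+h^{2q}\sum_{i'\ne i}|I_i\cap I_{i'}|\le1+sh^q+2s^2h^{2q}\le4.
\]
Cut $D$ into $2m$ slabs of equal volume. On the $l$-th slab take a continuous
$\phi_l$ with values in $[0,1]$, vanishing outside the slab, with
$\|\phi_l\|_{L^2}^2=1/(4m)$. The field $\sum_l(X,Y)_l\phi_l$ has covariance in
$\KK_q(R)$, since $4/(2m)\le R$.

Compressing an estimator $\check\CC$ to the span of the $\phi_l$ gives a matrix
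$\check\Sigma$ with $\|\check\CC-\CC\|\ge\|\check\Sigma-\Sigma\|/(4m)$. The $i$-th
row of the $(Y,X)$ block of $\Sigma$ sums to $\gamma_ish$. Let $\check\gamma_ish$ be
the corresponding row sum of $\check\Sigma$. Applying the error in this block to the
all-ones vector gives
\[
\|\check\CC-\CC\|\ge\frac{sh}{4m}\cdot\frac1m\sum_i|\check\gamma_i-\gamma_i|.
\]
As $m\le9/R$, it suffices to prove that $\E|\check\gamma_i-\gamma_i|\ge1/4$ under the
prior.

Condition on $\gamma_{i'}$ and $I_{i'}$ for all $i'\ne i$. Then $I_i$ is a uniform
$s$-subset of the indices that the other sets use fewer than $2s$ times. There are at
least $m/2\ge s$ such indices. Let $P_0$ be the law of the data given $\gamma_i=0$,
which does not depend on $I_i$. Let $P_1$ be its law given $\gamma_i=1$, averaged
over $I_i$.

For one observation and $I_i=I$, Mehler's formula writes the likelihood ratio as
\[
\ell_I=\sum_{l\ge0}(h\sqrt s)^l\,\mathsf h_l(Y_i)\,
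\mathsf h_l\Big(s^{-1/2}\sum_{j\in I}X_j\Big),
\]
where the $\mathsf h_l$ are the orthonormal Hermite polynomials. Hence
$\E_{P_0}\ell_I\ell_{I'}=(1-h^2|I\cap I'|)^{-1}$. Let $I,I'$ be independent copies of
$I_i$. Their overlap is hypergeometric, so its moment generating function is at most
that of a binomial variable with parameters $s$ and $2s/m$. Using
$(1-z)^{-1}\le e^{2z}$ for $0\le z\le1/2$, and then \eqref{eq:cond}, we get
\[
1+\chi^2(P_1\|P_0)=\E\big(1-h^2|I\cap I'|\big)^{-N}
\le\exp\Big(\frac{2s^2}m\big(e^{2Nh^2}-1\big)\Big)\le e^{1/2}.
\]
So the total variation distance between $P_0$ and $P_1$ is at most $1/2$, and
$\E|\check\gamma_i-\gamma_i|\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Put $\kappa=RN^q$.

\emph{Upper bound.} On $\KK_q(R)$ we have \eqref{eq:Bq} and
$\nu\le\sqrt{R/N}+1/N$. Let $\mathcal O$ be the infimum in \eqref{eq:oracle}. Letting
$\rho\to\infty$ gives $\mathcal O\le R$. Combining this with the choice $\rho=0$ gives
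\[
\mathcal O\le\sqrt{R/N}+(R\wedge N^{-1})\le2\sqrt{R/N}.
\]
For $\rho=\sqrt{L/N}$ we have $e^{-N\rho^2}\le\kappa\wedge\sqrt\kappa$, so
\[
\mathcal O\le R(L/N)^{\frac{1-q}2}+\sqrt{R\kappa/N}+\kappa/N
\le3R(L/N)^{\frac{1-q}2}.
\]
Thus $\mathcal O\lesssim R(1\wedge\psi)$. For $p\le N$ we also have
$\delta_p\le2R\sqrt{p/N}$, and Theorem \ref{thm:adapt} gives the claim. The zero
estimator has risk at most $R$ for every $p$.

\emph{Lower bound.} By Lemma \ref{lem:two} and $\Risk_p\ge\Risk_1$, it remains to
find $(s,h)$ satisfying \eqref{eq:cond} with $sh\gtrsim1\wedge\psi$.

If $\kappa\le1$, let $z=1\wedge\sqrt{L/N}$, $h=z/2$ and $s=\lfloor z^{-q}\rfloor$.
Then $s^2\le N^q\le1/R$, $sh^q\le1$ and
\[
2Nh^2\le\tfrac12\log(e+1/\kappa)\le\log(1+2/\kappa)\le\log\big(1+2/(Rs^2)\big).
\]
Moreover, $sh\ge z^{1-q}/4\ge(1\wedge\psi)/4$.

If $\kappa>1$, let $h=1/(2\sqrt N)$ and $s=\lfloor R^{-1/2}\rfloor$. Then
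$sh^q\le\kappa^{-1/2}\le1$ and $2Nh^2=1/2\le\log3$, so \eqref{eq:cond} holds.
Moreover, $sh\ge1/(4\sqrt{RN})\ge\psi/4$.
\end{proof}

\section{Conclusions, Discussion, and Future Directions}\label{sec:concl}

For Gaussian fields, thresholding lowers the typical error of the sample covariance
and retains its deviation term. As a consequence, a single data-driven estimator is
minimax optimal for all $L^q$-sparsity classes and all moments of order up to the
sample size.

Two questions are left open. First, \eqref{eq:hard} is weaker than \eqref{eq:soft}
when $N\rho^2\ll\log\rr$. Our treatment of low thresholds uses the continuity of
$\eta_\theta$, and we do not know whether hard thresholding satisfies
\eqref{eq:soft} for all $p$. Second, Theorem \ref{thm:minimax} concerns the whole
sparsity class. It gives no lower bound for smaller families, such as isotropic
kernels, where estimators can exploit more structure.

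\appendix
\section{Failure for Sub-Gaussian Fields}\label{app}

We justify Remark \ref{rem:subg}. Let $J$ be the $m\times m$ all-ones matrix. For
large $m$, an Erd\H{o}s--R\'enyi graph with edge probability $1/4$ provides an
adjacency matrix $A$ with at least $m^2/5$ nonzero entries and
$\|4A-J+I\|\le C_1\sqrt m$, where $C_1$ is universal.

Let $N$ be large, let $\rho=C_2\sqrt{(\log N)/N}$ with $C_2$ a large constant, and let
$m=\lfloor(2C_1\rho)^{-2}\rfloor\le N$. The matrix $E=\rho(4A-J+I)$ has zero
diagonal, off-diagonal entries in $\{3\rho,-\rho\}$, and norm at most $1/2$. Draw a
uniform sign $\epsilon$ and then $X\sim\mathcal N(0,I+\epsilon E)$. Let $u$ equal
$X_i$ on the $i$-th of $m$ cells of equal volume.

Every linear functional of $u$ has sub-Gaussian norm comparable to its standard
deviation. Since $X$ has identity covariance, $\Lambda=1/m$, $\rr=m$ and
$B(\rho)=\rho\Lambda$. For $p=N$, the right side of \eqref{eq:soft} is therefore
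$O(\Lambda)$.

With probability $2^{-N}$, all $N$ signs in the sample are positive. Given this, with
probability at least $1/2$, the sample covariance matrix is within $\rho/100$ of
$I+E$ in every entry. Then $S_\rho$ is within $\rho/50$ of $2\rho A_{ij}$ on the
off-diagonal cells, and within $2\rho$ of $1$ on the diagonal ones. Testing on the
constant function gives $\|S_\rho-\CC\|\ge\rho/4$. Hence
\[
\Risk_N(S_\rho)\gtrsim\rho\asymp\Lambda\sqrt{N/\log N}.
\]

\end{document}
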